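# Local polariton states in ionic crystals with many impurities: exact count and sharp sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the states that impurities split off the bottom $\omega_1$ of the polariton gap in an ionic crystal that is isotropic at long wavelengths. For any finite defect we obtain an exact formula for the number of these states. A weak substitutional impurity binds up to eleven of them, rather than seven, and it binds if and only if it is lighter than the host ion or stiffens its bonds. For many impurities we prove a sum rule. If the impurities are weak and attractive, $\sum_j(\omega_j^2-\omega_1^2)^{1/2}$ lies between one half of its value for isolated impurities and the whole of that value. The error terms are uniform in the number and arrangement of the impurities, and the local states may overlap strongly. Neither constant can be improved.

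## I. INTRODUCTION

Vibrations localized at crystal defects have been studied since the work of Lifshitz [1]. In three dimensions they normally require a defect stronger than some critical value. Deych and Lisyansky [2] showed that retardation removes this threshold in an isotropic polar medium with negative phonon dispersion, where the lower polariton branch attains its maximum on a sphere. Podolsky, Deych and Lisyansky [3] extended the result to a diatomic cubic lattice with one impurity that changes both a mass and the adjacent bonds. They found four odd and three even states, and a critical line in the plane of impurity parameters below which the even states are absent. Podolsky [4] later described the crossover to ordinary phonon states and the threshold caused by anisotropy.

These results concern a single impurity. Local polaritons, however, have macroscopic radii and overlap at very low concentrations. The resulting impurity band has been treated approximately, in a chain [5] and in an effective medium without spatial dispersion [6]. For scalar operators with a degenerate band edge, Pankrashkin [7] bounded the number of bound states from below, and Hainzl and Seiringer [8] found their weak-coupling asymptotics for a fixed potential. As we shall see, such asymptotics are not uniform in the size of the defect. Cuenin and Merz [9] obtained upper bounds on eigenvalue sums, with unspecified constants, for kinetic energies that vanish linearly on a surface.

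Sharp two-sided bounds are known in one dimension. The negative eigenvalues of $-d^2/dx^2-V$ obey
$$\tfrac14\int V\,dx\le\sum_j|E_j|^{1/2}\le\tfrac12\int V_+\,dx .$$
The lower bound [10,11] follows from a trace formula of Zakharov and Faddeev [12]. The upper bound is due to Hundertmark, Lieb and Thomas [13].

In this paper we treat any number of impurities in the lattice model of Ref. [3]. We first count the local states exactly. For one impurity this gives four additional states and shows that the critical line does not bound the region where even states exist. We then prove our main result, the sharp two-sided sum rule (24), which extends the frequency formula of Ref. [3] to many impurities. The proof compares the polariton Green's function with two auxiliary kernels, to which the ideas of Refs. [12–15] can be adapted. We know of no earlier sharp bounds of this kind for a spherical band edge.

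## II. POLARITONS IN A PURE CRYSTAL: THE GREEN'S FUNCTION

Positive ions of mass $m_+$ occupy the sites $\mathbf l$ of a simple cubic lattice with spacing $a$. Negative ions of mass $m_-$ occupy the sites $\mathbf l+\mathbf n$, where $\mathbf n=\frac a2(\pm1,\pm1,\pm1)$. The total and reduced masses are $M$ and $\mu$, and $d$ is the ionic plasma frequency. We write $\lambda=\omega^2$, and $\int_{\mathbf k}=(a/2\pi)^3\int d^3k$ over the Brillouin zone.

The Green's function of the model of Ref. [3] is the $6\times6$ matrix
$$
G(\mathbf k,\lambda)=\left[\lambda m-D(\mathbf k)-\mu d^2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes\Big(P_\parallel+\frac{\lambda}{\lambda-c^2k^2}P_\perp\Big)\right]^{-1}.\tag{1}
$$
Here $m$ is the mass matrix, $D$ is the matrix of short-range forces, and $P_\parallel$, $P_\perp$ are the longitudinal and transverse projectors.

Since $\lambda/(\lambda-c^2k^2)=1+c^2k^2/(\lambda-c^2k^2)$, retardation is equivalent to two transverse oscillators of unit mass and frequency $ck$. They couple to the relative displacement of the ions with strength $\mu^{1/2}dck$. Thus $G$ is the ionic block of $R=(\lambda\mathcal M-\mathcal H)^{-1}$, where $\mathcal M=\mathrm{diag}(m,1)$ and $\mathcal H$ is Hermitian and independent of $\lambda$. In particular,
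$$
G=\sum_s\frac{\Pi_s(\mathbf k)}{\lambda-\lambda_s(\mathbf k)},\qquad \Pi_s\ge0,\qquad\sum_s\Pi_s=m^{-1}.\tag{2}
$$

Suppose that the transverse optical phonons have the dispersion law $\omega_0^2-v^2k^2$. Beyond the resonance region the lower polariton branch is then
$$
\lambda_-\approx\omega_0^2-v^2k^2-\frac{\omega_0^2d^2}{c^2k^2}=\lambda_1-v^2\Big(k-\frac{k_0^2}{k}\Big)^2,\qquad k_0^2=\frac{\omega_0d}{vc}.\tag{3}
$$
Hence $(ak_0)^2\sim v/c$, and the curvature at the maximum is set by $u\approx2v$.

The proofs use only the following properties of the host, in which $C_0$ is a fixed number.

(i) The spectrum has a gap $(\lambda_1,\lambda_2)$ with $\lambda_2\le C_0\lambda_1$. We denote its midpoint by $\lambda_*$. Also, $ak_0\le1$.

(ii) Let $p=k-k_0$. In the shell $|p|\le k_0/2$ the lower polariton branch is isotropic:
$$
\lambda_-=\lambda_1-u^2h(p),\qquad h\ge\frac{p^2}{C_0},\qquad |h-p^2|\le\frac{C_0|p|^3}{k_0},\qquad \Pi_-=\chi\chi^T\otimes P_\perp .\tag{4}
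$$
The real sublattice amplitudes $\chi(k)=(\chi_+,\chi_-)$ obey $\mu^{1/2}|d\chi/dk|\le C_0/k_0$. At $k=k_0$ we have $\mu^{1/2}\chi_+\ge1/C_0$ and $\chi_-<0$.

(iii) For $\lambda_1\le\lambda\le\lambda_*$, all other denominators in Eq. (2), including that of $\lambda_-$ outside the shell, obey
$$
|\lambda-\lambda_s(\mathbf k)|\ge u^2(k^2+k_0^2)/C_0 .\tag{5}
$$

These conditions make precise the assumptions of Ref. [3]: an open gap, long-wave isotropy and negative dispersion. Outside the shell the crystal may be anisotropic. In the long-wave limit $\chi_\pm=\pm m_\mp/(M\mu^{1/2})$. Below, $C$ denotes constants that depend only on $C_0$, and so not on $v/c$.

We label frequencies in the gap by the inverse length $\kappa$:
$$
\lambda=\lambda_1+u^2\kappa^2 .\tag{6}
$$
Let $g(\lambda)$ be the real-space Green's function restricted to a finite set of ions at positions $\mathbf r_j$. As $\kappa\to0$ we have $\kappa/(\kappa^2+h)\to\pi\delta(p)$, while the remaining terms of Eq. (2) stay bounded. Therefore $\kappa g\to\Gamma$, where
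$$
\Gamma_{jj'}=\gamma\,\chi_j\chi_{j'}\big\langle P_\perp(\mathbf e)\,e^{ik_0\mathbf e\cdot(\mathbf r_j-\mathbf r_{j'})}\big\rangle,\qquad\gamma=\frac{a^3k_0^2}{2\pi u^2}.\tag{7}
$$
The brackets denote the average over unit vectors $\mathbf e$, and $\chi_j=\chi_\pm(k_0)$ according to the sublattice. The matrix $\Gamma$ is *strictly* positive for every finite set of ions [Appendix A].

## III. POLARITON LOCAL STATES

Consider first an *arbitrary finite defect*, which changes finitely many force constants and masses and leaves all masses positive. Its states satisfy
$$
(\lambda\mathcal M-\mathcal H)\psi=V(\lambda)\psi,\qquad V(\lambda)=\delta\Phi-\lambda\,\delta m=BS(\lambda)B^\dagger .\tag{8}
$$
Here $x=B^\dagger\psi$ is any list of $\nu$ local coordinates in which $V$ can be written, such as displacements or bond stretches. They need not be independent. In these coordinates $g=B^\dagger RB$.

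Put $y=Sx$. Then $\psi=RBy$ and $x=gy$. Local states therefore correspond one-to-one to null vectors $(x,y)$ of
$$
Z=\begin{pmatrix}-S&1\\1&-g\end{pmatrix}.\tag{9}
$$
Let $n_\pm$ denote the number of positive or negative eigenvalues of a matrix, and define $I(S,g)=n_-(Z)-\nu$. This index is nondecreasing in both $S$ and $g$, and $I(0,g)=0$. Eliminating either block of $Z$ gives
$$
I=n_+(S-g^{-1})\ \text{ if } g>0,\qquad I=n_+(g-S^{-1})-n_-(S)\ \text{ if }\det S\ne0.\tag{10}
$$

On a null vector, the quadratic form of $dZ/d\lambda$ equals $\psi^\dagger(\mathcal M+\delta m)\psi>0$. Eigenvalues of $Z$ can thus cross zero only upward as $\lambda$ grows. The number of states in an interval of the gap, counted with multiplicity, is
$$
\#(\lambda,\lambda']=I(\lambda)-I(\lambda').\tag{11}
$$

Now take the displacements themselves as coordinates and let $\kappa\to0$. We have $g^{-1}=\kappa\Gamma^{-1}+o(\kappa)$ with $\Gamma^{-1}>0$, whereas $S=V(\lambda_1)+O(\kappa^2)$. Hence $S-g^{-1}$ differs from $V(\lambda_1)$ by a small negative matrix, and the two have the same number of positive eigenvalues. For a defect of any strength we obtain
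$$
\boxed{\ \#(\lambda_1,\lambda]=n_+[V(\lambda_1)]-I(\lambda).\ }\tag{12}
$$
As the defect is turned on, $I(\lambda)$ remains zero until some level reaches $\lambda$. Every positive direction of $V(\lambda_1)$ therefore produces exactly one state, with no threshold.

For a *substitutional impurity* at the site $\mathbf l$, with a mass change $\delta m$ and a change $\delta\beta$ of the nearest bonds, the form of $V$ is
$$
-\lambda\,\delta m\,|\mathbf U_+(\mathbf l)|^2+\delta\beta\sum_{\mathbf n}\big|\hat{\mathbf n}\cdot[\mathbf U_+(\mathbf l)-\mathbf U_-(\mathbf l+\mathbf n)]\big|^2 ,\tag{13}
$$
where $\mathbf U_\pm$ are the displacements. This form is diagonal in eleven independent coordinates, three displacements and eight stretches. The number of states split off the bottom of the gap is consequently
$$
3\,\Theta(-\delta m)+8\,\Theta(\delta\beta),\tag{14}
$$
where $\Theta$ is the step function with $\Theta(0)=0$.

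When the strength of a fixed defect tends to zero, Eqs. (7), (10) and (11) show that the values of $\kappa$ are asymptotic to the positive eigenvalues $\xi$ of $S\Gamma$. Define
$$
\xi_m=-\frac{2\gamma}{3\mu}\Big(\frac{m_-}{M}\Big)^2\omega_0^2\,\delta m,\qquad \xi_b=\frac{16\gamma}{9\mu}\,\delta\beta,\qquad\theta=\frac{ak_0}{2},\qquad\varrho=\Big(\frac{m_+}{M}\Big)^2 .\tag{15}
$$
To leading order in $\theta$, and away from the line $\xi_m+\xi_b=0$, the eleven eigenvalues are as follows [Appendix B]. Parity refers to $\mathbf U(-\mathbf r)=\pm\mathbf U(\mathbf r)$, as in Ref. [3].

| Symmetry | Parity | Degeneracy | $\xi$ |
|---|---|---|---|
| $T_{1u}$ | even | 3 | $\xi_m+\xi_b$ |
| $T_{1u}$ | even | 3 | $\frac{8}{175}\varrho\theta^4\,\xi_m\xi_b/(\xi_m+\xi_b)$ |
| $A_{2u}$ | even | 1 | $\frac{6}{35}\varrho\theta^4\xi_b$ |
| $T_{2g}$ | odd | 3 | $\frac35\varrho\theta^2\xi_b$ |
| $A_{1g}$ | odd | 1 | $\frac{2}{315}\varrho\theta^6\xi_b$ |

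Up to numerical prefactors, the first and fourth rows are Eqs. (40) and (36) of Ref. [3]. The second and third rows were lost there through the replacement $e^{i\mathbf k\cdot\mathbf n}\to1$, which makes $\Gamma$ singular. The critical line of Ref. [3] is $\xi_m+\xi_b=0$. On crossing it, the even triplet passes from the first row to the second and remains bound. The last row gives $\kappa\propto(ak_0)^8$, in place of the estimate $(ak_0)^6$.

We now turn to *many impurities*, at any finite set of sites $\mathbf l$ and with parameters $\delta m_{\mathbf l}$, $\delta\beta_{\mathbf l}$ of either sign. We use the coordinates of Eq. (13) for each impurity and omit those of zero strength. Then $S\equiv S(\lambda_1)$ is diagonal and invertible. The weakness of the system is measured by
$$
\eta=\max_{\mathbf l}\sum_{\mathbf l'}t(|\mathbf l-\mathbf l'|)\max\big(\lambda_1|\delta m_{\mathbf l'}|,|\delta\beta_{\mathbf l'}|\big),\qquad t(r)=\frac{a^3e^{-k_0r}}{\mu u^2(r+a)} .\tag{16}
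$$
The range of $t$ is $1/k_0$, which is much shorter than the radius $1/\kappa$ of a local state. Small $\eta$ is thus compatible with strong overlap.

Let $\Xi=\mathrm{tr}\,S\Gamma$ be the sum of all the single-impurity eigenvalues $\xi$ over all impurities. Let $\Xi_+$ be the sum of the positive ones, and put $\Xi_{\rm abs}=\mathrm{tr}\,|S|\Gamma$. None of these depends on the positions. For attractive impurities ($\delta m\le0\le\delta\beta$) the three coincide. In the long-wave limit
$$
\Xi=\frac{a^3k_0^2}{\pi\mu u^2}\sum_{\mathbf l}\Big[\frac83\delta\beta_{\mathbf l}-\Big(\frac{m_-}{M}\Big)^2\omega_0^2\,\delta m_{\mathbf l}\Big].\tag{17}
$$

For the derivation we set $k_0=u=\mu=1$. Let $X(\mathbf k)$ be the $11\times3$ matrix with rows $\chi_+\hat{\mathbf x}_i^TP_\perp$ and $(\chi_+-\chi_-e^{i\mathbf k\cdot\mathbf n})\hat{\mathbf n}^TP_\perp$. With $\mathbf r=\mathbf l-\mathbf l'$, Eq. (7) becomes $\Gamma_{\mathbf{ll}'}=\gamma\langle X(\mathbf e)X(\mathbf e)^\dagger e^{i\mathbf e\cdot\mathbf r}\rangle$. We introduce two auxiliary kernels,
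$$
K^+_{\mathbf{ll}'}=\frac{e^{-\kappa r}}{\kappa}\Gamma_{\mathbf{ll}'},\qquad
K^-_{\mathbf{ll}'}=\frac\gamma\kappa\Big\langle f\,XX^\dagger\,e^{i\mathbf e\cdot\mathbf r}\,e^{-\kappa|r_z|/|e_z|}\Big\rangle .\tag{18}
$$
Here $f=\max(0,1-\epsilon^2/e_z^2)$, and $\epsilon$ is a small parameter. The kernel $K^+$ is damped equally in all directions. The kernel $K^-$ describes one-dimensional propagation along $z$, with one channel for each $\mathbf e$.

Let $T$ be the matrix with blocks $t(r)\cdot1$. For $\lambda_1<\lambda\le\lambda_*$, and for every set of sites, the following matrix inequalities hold [Appendix C]:
$$
\pm g\le C(1+\kappa^{-2})T,\qquad K^--C\epsilon^{-4}T\le g\le(1+C\epsilon)K^++C\epsilon^{-2}T .\tag{19}
$$

The row sums of $T|S|$ do not exceed $\eta$, so $T\le\eta|S|^{-1}$. Take $\eta$ small and $\kappa_m=C\eta^{1/2}$ with $C$ large. For $\kappa\ge\kappa_m$ and $\lambda\le\lambda_*$, the first inequality gives $\big\||S(\lambda)|^{1/2}g\,|S(\lambda)|^{1/2}\big\|<1$. In that range there are no states and $I=0$. The same holds while the defect is being turned on, so by Eq. (12) the lower half of the gap contains exactly $n_+[V(\lambda_1)]$ states.

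Order these states as $\kappa_1\ge\kappa_2\ge\dots$, and let $\mathcal N(\kappa)$ be the number with $\kappa_j>\kappa$. By Eq. (11), $\mathcal N=I(S(\lambda),g)$. For $\kappa\le\kappa_m$ we have $S(\lambda)^{-1}=S^{-1}+O(\eta)|S|^{-1}$. In the second formula (10), this error, the terms containing $T$ and the factor $1+C\epsilon$ can all be absorbed into the strengths. Choosing $\epsilon=\eta^{1/3}$ in the upper inequality and $\epsilon=\eta^{1/5}$ in the lower one, we find
$$
I(S^-,K^-)\le\mathcal N(\kappa)\le I(S^+,K^+),\qquad0<\kappa\le\kappa_m .\tag{20}
$$
The matrices $S^+=S+O(\eta^{1/3})|S|$ and $S^-=S+O(\eta^{1/5})|S|$ are diagonal and independent of $\kappa$.

The *upper bound* uses the majorization argument of Refs. [13,14]. The diagonal block $\Gamma_0$ of $\Gamma$ at any impurity is strictly positive. Define a block-diagonal matrix $W$ by
$$W_{\mathbf l}=\Gamma_0^{-1/2}\big(\Gamma_0^{1/2}S^+_{\mathbf l}\Gamma_0^{1/2}\big)_+\Gamma_0^{-1/2},$$
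where $(\cdot)_+$ is the positive part. Then $W\ge0$ and $W\ge S^+$. Since $K^+>0$ [Appendix C], Eqs. (10) and (20) show that $\mathcal N(\kappa)$ is at most the number of eigenvalues of $L_\kappa=\kappa W^{1/2}K^+W^{1/2}$ that exceed $\kappa$. Let $E_j(\kappa)$ be the $j$th largest eigenvalue of $L_\kappa$. Letting $\kappa$ increase to $\kappa_j$ gives $\kappa_j\le E_j(\kappa_j)$.

For $\tau>0$, the function $e^{-\tau r}$ is the average of $e^{i\mathbf q\cdot\mathbf r}$ with the probability density $\tau/[\pi^2(\tau^2+q^2)^2]$. The unitary matrix $U_{\mathbf q}=\mathrm{diag}(e^{i\mathbf q\cdot\mathbf l})$ commutes with $W$. Hence $L_{\kappa+\tau}$ is an average of the matrices $U_{\mathbf q}L_\kappa U_{\mathbf q}^\dagger$.

The sum $F_j=E_1+\dots+E_j$ is a convex, unitarily invariant function of the matrix, so it cannot increase with $\kappa$. By induction,
$$
\kappa_1+\dots+\kappa_j\le F_{j-1}(\kappa_{j-1})+E_j(\kappa_j)\le F_j(\kappa_j)\le\mathrm{tr}\,L_{\kappa_j}.
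$$
The trace of $L_\kappa$ involves only the diagonal blocks. Since the trace of the positive part is monotone and subadditive,
$$
\sum_j\kappa_j\le\sum_{\mathbf l}\mathrm{tr}\big(\Gamma_0^{1/2}S^+_{\mathbf l}\Gamma_0^{1/2}\big)_+\le\Xi_++C\eta^{1/3}\,\Xi_{\rm abs}.\tag{21}
$$

For the *lower bound* we consider $\Delta(\kappa)=\det(1-S^-K^-)$, which plays the role of the inverse transmission amplitude in Refs. [12,15]. Because $|e_z|>\epsilon$ wherever $f\neq0$, the matrix $\kappa K^-$ is entire in $\kappa$. It is bounded for $\mathrm{Re}\,\kappa\ge0$, and its diagonal does not depend on $\kappa$. At large $|\kappa|$ in that half-plane,
$$
\Delta=1-\Xi'/\kappa+O(\kappa^{-2}),\qquad \Xi'=\mathrm{tr}(S^-\kappa K^-)\ge\Xi-C\eta^{1/5}\,\Xi_{\rm abs}.\tag{22}
$$
The last estimate holds because $\langle1-f\rangle\le2\epsilon$, $X$ is bounded, and each diagonal element of $\Gamma$ is at least $\frac23\gamma\chi_+^2$.

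We next locate the zeros of $\Delta$ in $\mathrm{Re}\,\kappa>0$. They are finite in number, since $\Delta$ is meromorphic and tends to 1. By Eq. (C4), $K^-=\int_0^\infty d\sigma(x)/(\kappa^2+x)$ with a positive matrix measure $\sigma$. If $y$ is a nonzero null vector of $Q=(S^-)^{-1}-K^-$, then $K^-y\ne0$, so the measure $y^\dagger\sigma y$ is not zero. The imaginary part of $y^\dagger Qy=0$ now forces $\kappa$ to be real. Moreover $y^\dagger(dQ/d\kappa)y>0$, so the order of each zero equals the dimension of the null space.

It follows that $I(S^-,K^-)$ counts the zeros $z_j$ of $\Delta$ above $\kappa$. By Eq. (20), none lies above $\kappa_m$, and integration over $\kappa$ gives $\sum z_j\le\sum\kappa_j$.

On the imaginary axis, $\kappa=-i\tau$ with $\tau>0$, introduce the positive semidefinite matrices
$$
(A_\pm)_{\mathbf{ll}'}=\frac{\gamma}{2\tau}\Big\langle f\,XX^\dagger e^{i\mathbf e\cdot\mathbf r}e^{\pm i\tau r_z/|e_z|}\Big\rangle .
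$$
The blocks of $K^-$ equal those of $2iA_+$ for $r_z\ge0$ and those of $2iA_-$ for $r_z\le0$. This has two consequences. First, $K^--2iA_+$ is strictly triangular when the sites are ordered along $z$, so $\det(Q+2iA_+)=1/\det S^-$. Second, $\mathrm{Im}\,K^-\equiv(K^--K^{-\dagger})/2i=A_++A_-$. The matrix $Y=Q+iA_+$ therefore has $\mathrm{Im}\,Y=-A_-\le0$, and
$$
|\Delta(-i\tau)|=\frac{|\det(Y-iA_+)|}{|\det(Y+iA_+)|}\ge1 .\tag{23}
$$
To verify the inequality for $A_+>0$, put $J=A_+^{-1/2}YA_+^{-1/2}$ and note that
$$(J-i)^\dagger(J-i)-(J+i)^\dagger(J+i)=-4\,\mathrm{Im}\,J\ge0.$$
The case $A_+\ge0$ follows by continuity at fixed $Y$. The case $\tau<0$ follows from $\Delta(\bar\kappa)=\overline{\Delta(\kappa)}$.

Consider finally the function
$$
\frac1{\Delta(\kappa)}\prod_j\frac{\kappa-z_j}{\kappa+z_j}=1-\frac{2\sum_jz_j-\Xi'}{\kappa}+O(\kappa^{-2}).
$$
It is analytic for $\mathrm{Re}\,\kappa>0$. By Eq. (23) its modulus is at most 1 on the imaginary axis, which also excludes a pole at $\kappa=0$. The maximum principle bounds it by 1 in the whole half-plane, and this requires $2\sum z_j\ge\Xi'$.

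Combining this with Eqs. (21) and (22), we obtain the main result. *There are constants $\eta_0>0$ and $C$, depending only on $C_0$, with the following property. For any finite set of impurities with $\eta\le\eta_0$, the lower half of the gap contains exactly $n_+[V(\lambda_1)]$ local states, and their frequencies obey*
$$
\boxed{\ \frac12\,\Xi-C\eta^{1/5}\,\Xi_{\rm abs}\ \le\ \frac1u\sum_j\sqrt{\omega_j^2-\omega_1^2}\ \le\ \Xi_++C\eta^{1/3}\,\Xi_{\rm abs}.\ }\tag{24}
$$

Both leading constants are *optimal*. For a fixed set of light isotopes with $\delta m\to0$, the $\kappa_j$ are asymptotic to the eigenvalues of $S\Gamma$. Hence $\sum\kappa_j/\Xi\to1$.

To reach the other end, replace all $N$ positive ions in a cube by a light isotope, with $s=-\lambda_1\delta m$. Then $\eta\le Cs$ for every $N$. The number $\mathcal N(\kappa)$ counts the eigenvalues above 1 of a block Toeplitz matrix with the bounded Hermitian symbol $(s\lambda/\lambda_1)G_{++}(\mathbf k,\lambda)$. By Szegő's theorem [16], the eigenvalue distribution of this matrix converges to that of its symbol as $N\to\infty$.

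For $s\to0$, Eqs. (4) and (5) show that at most two eigenvalues of the symbol reach 1, and only where $\kappa^2+p^2\le s'$, with $s'=s\chi_+^2[1+o(1)]$. Since $\mathcal N\le3N$, Fatou's lemma gives
$$
\limsup_{N\to\infty}\frac1N\sum_j\kappa_j\le[1+o(1)]\,\frac{2a^3}{\pi^2}\int_0^{\sqrt{s'}}\!\sqrt{s'-\kappa^2}\,d\kappa=[1+o(1)]\,\gamma s\chi_+^2 .\tag{25}
$$
Here $\Xi/N=2\gamma s\chi_+^2$, so the ratio $\sum\kappa_j/\Xi$ tends to $1/2$. The limits $N\to\infty$ and $\delta m\to0$ thus do not commute, and their two orders give the two ends of Eq. (24).

## IV. DISCUSSION AND CONCLUSIONS

We have determined how many local polariton states a finite defect creates, and found sharp bounds on how deep they lie. The number depends only on the signature of the defect matrix. For one weak impurity, states split off the bottom of the gap everywhere outside the quadrant $\delta m\ge0$, $\delta\beta\le0$.

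The sum rule is simplest for $N$ identical light isotopes. They create exactly $3N$ states. If $\omega_{\rm loc}$ is the local frequency of one isolated impurity, then up to relative errors $O(\eta^{1/5})$
$$
\frac12\sqrt{\omega_{\rm loc}^2-\omega_1^2}\ \le\ \frac1{3N}\sum_j\sqrt{\omega_j^2-\omega_1^2}\ \le\ \sqrt{\omega_{\rm loc}^2-\omega_1^2}.\tag{26}
$$
Overlap can spread the levels into a band much wider than $\omega_{\rm loc}^2-\omega_1^2$. To this accuracy it never increases the mean in Eq. (26), and it reduces the mean by at most one half. Since the bounds are uniform in $N$, they also hold for any limiting density of states of the impurity band. No averaging over disorder is involved.

The range of validity is wide. Let $\omega_0a\sim u$, and let the isotopes be separated by at least $ax^{-1/3}$, corresponding to a concentration $x$. Then
$$\eta\lesssim\frac{|\delta m|}{\mu}\Big[1+\frac{x}{(ak_0)^2}\Big].$$
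The states begin to overlap at $x\sim|\delta m/\mu|^3(v/c)^3$. For small $|\delta m|/\mu$, Eq. (24) applies as long as $x\ll|\mu/\delta m|\,(v/c)$. It does not cover strong impurities, or clusters dense and large enough to make $\eta$ of order one. We do not claim that the error exponents $1/3$ and $1/5$ are optimal.

As in Ref. [3], the lattice is harmonic and isotropic near $k=k_0$. Suppose that anisotropy changes the mass-normalized dynamical matrix by a small amount $\Delta_a$ in norm. Each $\omega_j^2$ and the band edge then move by at most $\Delta_a$, so the sum in Eq. (24) changes by $O(N\Delta_a^{1/2}/u)$. Equation (26) survives when $\omega_{\rm loc}^2-\omega_1^2\gg\Delta_a$. Otherwise the threshold discussed in Ref. [4] becomes important. The four additional single-impurity states are extremely shallow and are correspondingly sensitive to anisotropy and damping.

## APPENDIX A

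Suppose that the form of $\Gamma$ vanishes on a set of vectors $\mathbf F_j$, not all zero. By Eq. (7),
$$
\mathbf k\times\sum_j\chi_j\mathbf F_j\,e^{-i\mathbf k\cdot\mathbf r_j}=0\qquad\text{for }|\mathbf k|=k_0 .\tag{A1}
$$
Choose a unit vector $\mathbf e_2$ such that, among the sites with $\mathbf F_j\ne0$, the product $\mathbf e_2\cdot\mathbf r_j$ has a unique maximum. Call this site $j=0$. Take a unit vector $\mathbf e_1\perp\mathbf e_2$ and put $\mathbf k=k_0(\pm\mathbf e_1\cos\phi+\mathbf e_2\sin\phi)$.

The left-hand side of Eq. (A1) is entire in $\phi$, so it also vanishes at $\phi=i\tau$. There $|e^{-i\mathbf k\cdot\mathbf r_j}|=\exp(k_0\,\mathbf e_2\cdot\mathbf r_j\sinh\tau)$, and the term $j=0$ dominates as $\tau\to\infty$. Since $\chi_\pm\neq0$, we obtain $(\pm\mathbf e_1+i\mathbf e_2)\times\mathbf F_0=0$ for both signs. This gives $\mathbf F_0=0$, a contradiction.

## APPENDIX B

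Write $\mathbf n=\frac a2(\sigma_1,\sigma_2,\sigma_3)$. We combine the eight bond coordinates with the orthonormal weights $8^{-1/2}\{1,\ \sigma_i\sigma_j,\ \sigma_1\sigma_2\sigma_3,\ \sigma_i\}$, where $i<j$. By cubic symmetry, $\Gamma$ is diagonal in this basis, except that the combination $\sigma_i$ couples to the $i$th component of the impurity displacement.

Put $c_i=\cos\theta e_i$ and $s_i=\sin\theta e_i$. Up to a phase, the rows of $X$ for the first three types are $\sqrt{8/3}\,\chi_-\mathbf v^TP_\perp$, with the following vectors $\mathbf v$.

| Weight | $\mathbf v$ | Leading term of $P_\perp\mathbf v$ | Mean square |
|---|---|---|---|
| $1$ | $(s_1c_2c_3,\ c_1s_2c_3,\ c_1c_2s_3)$ | $\frac13\theta^3P_\perp(e_1^3,e_2^3,e_3^3)$ | $\frac{4}{945}\theta^6$ |
| $\sigma_1\sigma_2$ | $(c_1s_2c_3,\ s_1c_2c_3,\ -s_1s_2s_3)$ | $\theta P_\perp(e_2,e_1,0)$ | $\frac25\theta^2$ |
| $\sigma_1\sigma_2\sigma_3$ | $(c_1s_2s_3,\ s_1c_2s_3,\ s_1s_2c_3)$ | $\theta^2P_\perp(e_2e_3,e_1e_3,e_1e_2)$ | $\frac4{35}\theta^4$ |

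The averages follow from
$$\langle e_1^{2i}e_2^{2j}e_3^{2l}\rangle=\frac{(2i-1)!!\,(2j-1)!!\,(2l-1)!!}{(2i+2j+2l+1)!!}.$$
Multiplying the last column by $\frac83\gamma\chi_-^2\delta\beta=\frac32\varrho\xi_b$ gives the $A_{1g}$, $T_{2g}$ and $A_{2u}$ eigenvalues.

In the $T_{1u}$ block the two rows are $\chi_+\hat{\mathbf x}_1^TP_\perp$ and
$$
\sqrt{8/3}\,\big[\chi_+-\chi_-(1-\theta^2/2)-\chi_-\theta^2e_1^2\big]\hat{\mathbf x}_1^TP_\perp+O(\theta^4).
$$
To leading order, the trace of $S\Gamma$ in this block is $\xi_m+\xi_b$. Only the term containing $e_1^2$ contributes to the leading order of the determinant. The squared norm of the part of $e_1^2P_\perp\hat{\mathbf x}_1$ orthogonal to $P_\perp\hat{\mathbf x}_1$ is
$$\frac2{35}-\frac{(2/15)^2}{2/3}=\frac{16}{525}.$$
The determinant is therefore $\frac8{175}\varrho\theta^4\xi_m\xi_b$, which gives the two $T_{1u}$ eigenvalues.

## APPENDIX C

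Here we prove Eq. (19), with $k_0=u=\mu=1$. We say that a kernel $F$ has the symbol $\hat F$ if
$$F_{\mathbf{ll}'}=\Big(\frac a{2\pi}\Big)^3\int_{\mathbb R^3}\hat F(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}\,d^3k.$$
Its quadratic form is the corresponding integral of $\hat y^\dagger\hat F\hat y$, where $\hat y=\sum y_{\mathbf l}e^{-i\mathbf k\cdot\mathbf l}$ is periodic. An inequality between symbols, folded into the Brillouin zone, thus implies the matrix inequality for every set of sites.

By Eqs. (2), (4) and (5), the symbol of $g$ is supported in the zone and equals
$$
\hat g=\frac{XX^\dagger}{\kappa^2+h(p)}\,\Theta(\tfrac12-|p|)+O\Big(\frac1{1+k^2}\Big).\tag{C1}
$$
Writing $(r+a)^{-1}=\int_0^\infty e^{-\tau(r+a)}d\tau$, we find
$$
\hat T=\int_0^\infty\frac{8\pi(1+\tau)\,e^{-\tau a}}{[(1+\tau)^2+k^2]^2}\,d\tau>0 .
$$
In the zone $a^2(1+k^2)\le C$, and the interval $1\le\tau/\sqrt{1+k^2}\le2$ alone gives $\hat T\ge1/[C(1+k^2)]$. This proves the first inequality (19).

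In the shell, $X$ is bounded and Lipschitz. For $0<\alpha\le1$ and any $\mathbf k,\mathbf k'$ in the shell, the Cauchy–Schwarz inequality therefore gives
$$
X(\mathbf k)X(\mathbf k)^\dagger\le(1+\alpha)X(\mathbf k')X(\mathbf k')^\dagger+C|\mathbf k-\mathbf k'|^2/\alpha .\tag{C2}
$$

The symbol of $K^+$ is an integral over the unit sphere,
$$
\hat K^+=\frac1\pi\int\frac{X(\mathbf e)X(\mathbf e)^\dagger\,d\mathbf e}{(\kappa^2+|\mathbf k-\mathbf e|^2)^2}.\tag{C3}
$$
It is strictly positive because $\Gamma_0>0$, and hence $K^+>0$.

Let $w^2=\kappa^2+p^2$. For $w>\epsilon$, Eq. (C1) gives $\hat g\le C\epsilon^{-2}\hat T$. For $w\le\epsilon$, put $\rho=|\hat{\mathbf k}-\mathbf e|$. Then $|\mathbf k-\mathbf e|^2=p^2+k\rho^2$, and the area element is $\pi\,d(\rho^2)$. We keep in Eq. (C3) only the cap $k\rho^2\le w^2/\epsilon$, whose total weight is
$$
\int_0^{w^2/\epsilon k}\frac{d(\rho^2)}{(w^2+k\rho^2)^2}=\frac1{k(1+\epsilon)w^2}.
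$$
On this cap $|\mathbf k-\mathbf e|^2\le2w^2/\epsilon$. Integrating Eq. (C2) over it, with $\mathbf k'=\mathbf e$ and $\alpha=\epsilon$, we obtain
$$\frac{X(\mathbf k)X(\mathbf k)^\dagger}{w^2}\le k(1+\epsilon)^2\hat K^++C\epsilon^{-2}.$$
Since $k\le1+\epsilon$ and $\kappa^2+h\ge(1-C\epsilon)w^2$, the upper inequality (19) follows.

For $K^-$, put $\zeta=(1-k_x^2-k_y^2)^{1/2}$, $\mathbf e_\pm=(k_x,k_y,\pm\zeta)$ and $q_\pm=k_z\mp\zeta$. We use $d\mathbf e=dk_x\,dk_y/\zeta$ and
$$\frac{e^{-\kappa|z|/\zeta}}{\kappa}=\frac\zeta\pi\int\frac{e^{iqz}\,dq}{\kappa^2+\zeta^2q^2}.$$
The symbol is supported in the cylinder $\zeta>\epsilon$, where it equals
$$
\hat K^-=(1-\alpha)\sum_\pm\frac{X(\mathbf e_\pm)X(\mathbf e_\pm)^\dagger}{\kappa^2+\zeta^2q_\pm^2},\qquad\alpha=\frac{\epsilon^2}{\zeta^2}.\tag{C4}
$$

Consider one of the two terms, and suppose first that $|q|\le c_1\alpha\zeta$ with a small constant $c_1$. We have $|p|\le|q|$ and $p(2+p)=q(q\pm2\zeta)$, so $|p|\le\zeta|q|(1+Cc_1\alpha)$. For sufficiently small $c_1$, Eq. (4) then gives
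$$\kappa^2+h\le(1+\alpha/3)(\kappa^2+\zeta^2q^2).$$
Apply Eq. (C2) with the parameter $\alpha/3$, and note that $(1-\alpha)(1+\alpha/3)^2\le1$. The term is then at most
$$
\frac{X(\mathbf k)X(\mathbf k)^\dagger}{\kappa^2+h}+\frac{C}{\alpha\zeta^2}=\frac{X(\mathbf k)X(\mathbf k)^\dagger}{\kappa^2+h}+\frac C{\epsilon^2}.
$$
At any $\mathbf k$ this case occurs for at most one of the two terms, because it fixes the sign of $k_z$.

In the remaining case $\zeta|q|\ge\max(c_1\epsilon^2,\epsilon|q|)$, and the term is at most $C\epsilon^{-4}/(1+k^2)$. This case includes the whole part of the cylinder outside the Brillouin zone. Folding that part back along $k_z$ adds at most $C\epsilon^{-4}a^2\le C\epsilon^{-4}\hat T$. Comparison with Eq. (C1) gives $K^-\le g+C\epsilon^{-4}T$, which completes the proof of Eq. (19).

## REFERENCES

[1] I. M. Lifshitz, Nuovo Cimento Suppl. **3**, 716 (1956); A. A. Maradudin, E. W. Montroll, G. H. Weiss and I. P. Ipatova, *Theory of Lattice Dynamics in the Harmonic Approximation* (Academic, New York, 1971).

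[2] L. I. Deych and A. A. Lisyansky, arXiv:cond-mat/9706212.

[3] V. S. Podolsky, L. I. Deych and A. A. Lisyansky, Phys. Rev. B **57**, 5168 (1998); arXiv:cond-mat/9708028. Equation numbers refer to the arXiv version.

[4] V. Podolsky, arXiv:cond-mat/9803375.

[5] A. Yamilov, L. I. Deych and A. A. Lisyansky, J. Opt. Soc. Am. B **17**, 1498 (2000).

[6] L. I. Deych, A. Yamilov and A. A. Lisyansky, Phys. Rev. B **62**, 6301 (2000).

[7] K. Pankrashkin, arXiv:0710.4790.

[8] C. Hainzl and R. Seiringer, Math. Nachr. **283**, 489 (2010); arXiv:0808.3737.

[9] J.-C. Cuenin and K. Merz, arXiv:2202.05212.

[10] V. Glaser, H. Grosse and A. Martin, Commun. Math. Phys. **59**, 197 (1978).

[11] U.-W. Schmincke, Proc. Roy. Soc. Edinburgh A **80**, 67 (1978).

[12] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).

[13] D. Hundertmark, E. H. Lieb and L. E. Thomas, Adv. Theor. Math. Phys. **2**, 719 (1998).

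[14] D. Hundertmark, A. Laptev and T. Weidl, Invent. Math. **140**, 693 (2000).

[15] A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000).

[16] P. Tilli, Linear Multilinear Algebra **45**, 147 (1998).
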